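\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\U}{{\rm U}}
\newcommand{\Sr}{{\rm S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Defining relations of admissible\\ affine vertex algebras}
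\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for a generator of the maximal ideal of the universal affine
vertex algebra, valid for every simple Lie algebra and every admissible level.
It also supplies the defining relations of the simple ordinary modules, of the
$C_2$-algebra and of the Zhu algebra. At the other noncritical levels it gives the lowest
component of the maximal ideal. At the boundary levels in type $A$ we also write the generators
as the entries of a matrix-valued column-determinant.

\medskip

{\it Mathematics Subject Classification 2020\/}: 17B69, 17B67

\medskip

{\it Key words\/}: affine vertex algebra, admissible level, singular vector, Whittaker vector
\end{abstract}

\section{Introduction}
\label{sec:int}

Let $\g$ be a simple Lie algebra over $\CC$ with dual Coxeter number $h^\vee$.
For $k\ne-h^\vee$ the {\em universal affine vertex algebra} $V^k(\g)$ has a unique maximal
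ideal $I^k$, and the quotient is the {\em simple affine vertex algebra} $L_k(\g)$.
If $k$ is a nonnegative integer, then $I^k$ is generated by $e_\theta[-1]^{k+1}\vac$, where
$\theta$ is the highest root. Kac and Wakimoto \cite{kw:mi} proved that one singular
vector generates $I^k$ at every {\em admissible} level, and they found its weight.
The vector itself is harder to write down. The expression of Malikov, Feigin and Fuchs \cite{mff:sv}
is a formal product of fractional powers of the Chevalley generators, which still has to be
converted into an element of the enveloping algebra. Formulas without fractional powers
were found for $\sll_2$ by Bauer and Sochen \cite{bs:fs}, and in higher rank for particular
levels; see e.g. \cite{a:sr} and \cite{p:vo}.
More recently, Arakawa and Yan \cite{ay:pt} determined the image of $I^k$ in the symmetric algebra
$\Sr(\g)$ for simply laced $\g$ at the boundary admissible levels. For the structure of $I^k$ at
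general levels see \cite{x:mia} and \cite{x:miu}, and for the symbols of its generators in type $A$
see \cite{x:av}.

We solve the problem for all $\g$ and all admissible levels. Let $d$ be the degree of the
singular vector, which is given in \eqref{md} below, and let $\Omega$ be one half of the Casimir element
of $\g$ acting on $V^k(\g)$. Our main theorem states that for any
non-nilpotent $X\in\g$ the ideal $I^k$ is generated by
\[
\Res_{z=k+h^\vee}\ \frac{1}{dz-\Omega}\,X[-1]\,\cdots\,
\frac{1}{2z-\Omega}\,X[-1]\,\frac{1}{z-\Omega}\,X[-1]\,\vac .
\]
The same product presents all simple ordinary $L_k(\g)$-modules, as well as the
$C_2$-algebra and the Zhu algebra of $L_k(\g)$. At a nonadmissible level such residues span the lowest
component of $I^k$; we do not claim that they generate the whole ideal there.

The proofs combine two known devices. One is the calculation of Whittaker vectors by
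a Casimir recursion, as in the path model of \cite{dkt:pm}. The other is the extraction of
singular vectors from the poles of fusion operators or of the inverse Shapovalov form;
see \cite{bs:fs}, \cite{es:ai} and \cite{m:se}. We apply them to the subalgebra $t\g[t]$
with the level as the only variable. The associated variety of $L_k(\g)$ then
decides exactly when the residue is nonzero.

\section{Boundary levels in type $A$}
\label{sec:bd}

We begin with the boundary levels for $\sll_N$, where the generators can be written
as a determinant. The notation is introduced for arbitrary $\g$, since it is needed
again in Section~\ref{sec:ad}.

Normalize the invariant form on $\g$ by $(\theta,\theta)=2$, use it to identify $\g$
with $\g^*$, and fix an orthonormal basis $\{J_a\}$ of $\g$. Writing $Y[r]=Yt^r$, we have
\[
\big[X[r],Y[s]\big]=[X,Y][r+s]+r\,\delta_{r,-s}\,(X,Y)\,K
\]
in the affine Lie algebra $\widehat\g$.
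Let $E_\la$ be the irreducible $\g$-module with dominant integral highest weight $\la$.
The {\em Weyl module} $V^k(\la)$ is induced from $E_\la$, on which $t\g[t]$ acts by zero
and $K$ acts by $k$. Its underlying graded space
\[
V(\la)=\U\big(t^{-1}\g[t^{-1}]\big)\ot E_\la=\bigoplus_{n\geqslant0}V(\la)_n,
\qquad \deg Y[-r]=r,
\]
does not depend on $k$. Neither do the operators $Y[r]$ with $r\leqslant0$, while those
with $r>0$ are polynomial in $k$. Let $I^k(\la)$ be the largest graded submodule with zero
component of degree $0$, and let $L_k(\la)$ be the quotient. For $\la=0$ we recover
$V^k(\g)$, $I^k$ and $L_k(\g)$. We set $\ka=k+h^\vee$ and always assume $\ka\ne0$.

The {\em symbol map}
\[
\si:V(\la)\to\Sr(\g)\ot E_\la
\]
is induced by the algebra homomorphism taking $Y[-1]$ to $Y$ and $Y[-r]$ to $0$ for $r\geqslant2$.
It commutes with the action of $\g$. The {\em $C_2$-algebra} of $L_k(\g)$ is
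$\Sr(\g)/\si(I^k)$, and the {\em associated variety} $\Xc_k\subset\g$ is the zero set of $\si(I^k)$.

Now take $\g=\sll_N$ with $N\geqslant2$ and $\ka=N/q$, where $q$ is a positive integer prime to $N$.
By \cite{kw:mi}, the ideal $I^k$ is generated by its component $I^k_q$. This component is a copy of the
adjoint representation, and $I^k_n=0$ for $n<q$.

Let $e_{ij}\in\sll_N$ be the traceless parts of the matrix units, and let $E[r]$ be
the $N\times N$ matrix with entries $e_{ij}[r]$. It acts by left multiplication on the space
of $N\times N$ matrices with entries in $V^k(\g)$. On the same space define the operators
\[
\Theta_n(\Phi)=\Phi-\frac{\tr\Phi}{n\ka}\cdot 1,\qquad n\geqslant1,
\]
and form the $q\times q$ matrix of operators
\[
B=\begin{bmatrix}
\Theta_qE[-1]&\ka&0&\dots&0\\[0.3em]
\Theta_qE[-2]&\Theta_{q-1}E[-1]&2\ka&\dots&0\\[0.3em]
\vdots&\vdots&\ddots&\ddots&\vdots\\[0.3em]
\Theta_qE[-q+1]&\Theta_{q-1}E[-q+2]&\dots&\Theta_2E[-1]&(q-1)\ka\\[0.3em]
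\Theta_qE[-q]&\Theta_{q-1}E[-q+1]&\dots&\Theta_2E[-2]&\Theta_1E[-1]
\end{bmatrix}.
\]
Its column-determinant is
$\cdet B=\sum_{\pi}\sgn\pi\cdot B_{\pi(1)\,1}\cdots B_{\pi(q)\,q}$, summed over the permutations
of $1,\dots,q$. Determinants of this shape with matrix-valued entries are used for
$\mathcal{W}$-algebras in \cite{am:eg}, and we will expand ours along the first column as is done there.
Let $W$ be the matrix obtained by applying $\cdet B$ to the scalar matrix $\vac\cdot1$.

\begin{thm}\label{thm:bd}
The entries of $W$ span $I^k_q$. In particular, they generate the maximal ideal
of $V^k(\sll_N)$ at the level $k=-N+N/q$.
\end{thm}

Write $E$ for the matrix with entries $e_{ij}\in\Sr(\sll_N)$. We will see in the proof that
$\si(W)$ is the matrix in the next statement. This recovers, in type $A$, the equations
established in \cite{ay:pt}.

\begin{cor}\label{cor:bd}
The $C_2$-algebra of $L_k(\sll_N)$ is the quotient of $\Sr(\sll_N)$ by the ideal generated by
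the entries of the coefficient of $\zeta^q$ in $\det(1-\zeta E)^{q/N}(1-\zeta E)^{-1}$.
\end{cor}

Both this theorem and those of the next section rest on a lemma which holds for all $\g$ and $\la$.
Replace the level by $z-h^\vee$, where $z$ is a variable, and put
\[
\Omega=\frac12\sum_aJ_a[0]^2-\frac12\,(\la,\la+2\rho),
\]
where $\rho$ is the half-sum of the positive roots. The operator $\Omega$ is independent of $z$ and is
diagonalizable on each $V(\la)_n$, with rational eigenvalues.
The Sugawara formula \cite[Ch.~12]{k:id} reads
\begin{equation}\label{sug}
\sum_{r\geqslant1}\sum_aJ_a[-r]\,J_a[r]=nz-\Omega\qquad\text{on}\quad V(\la)_n.
\end{equation}
Let $U_n$ be the component of $\U(t\g[t])$ of degree $n$ in $t$. Define
\[
s_n(z):V(\la)_n\to\Hom(U_n,E_\la),\qquad w\mapsto(u\mapsto uw).
\]
This is a linear map between spaces of the same finite dimension, and it is polynomial in $z$.
By the Poincar\'e--Birkhoff--Witt theorem, the submodule generated by $w\in V^k(\la)_n$ has
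the component $\U(\g)\,U_n\,w$ in degree $0$. Therefore
\begin{equation}\label{ker}
\ker s_n(\ka)=I^k(\la)_n.
\end{equation}
For $\vp\in\Hom(U_n,E_\la)$ and $r\geqslant1$ we let $\vp\cdot Y[r]$ denote the map
$u\mapsto\vp(u\,Y[r])$ on $U_{n-r}$. It is zero if $r>n$.

\begin{lem}\label{lem:pole}
The maps $s_n(z)$ are invertible over $\CC(z)$. The vectors $w(\vp)=s_n(z)^{-1}\vp$ satisfy
\begin{equation}\label{low}
Y[r]\,w(\vp)=w\big(\vp\cdot Y[r]\big),\qquad r\geqslant1,
\end{equation}
and
\begin{equation}\label{rec}
(nz-\Omega)\,w(\vp)=\sum_{r=1}^n\sum_aJ_a[-r]\,w\big(\vp\cdot J_a[r]\big).
\end{equation}
Suppose that $d\geqslant1$ and $I^k(\la)_n=0$ for all $n<d$. Then $w(\vp)$ is regular at $z=\ka$
for $n<d$ and has at most a simple pole there for $n=d$. Moreover, the map
\[
\Hom(U_d,E_\la)\to V(\la)_d,\qquad\vp\mapsto\Res_{z=\ka}w(\vp),
\]
has image $I^k(\la)_d$, and its kernel is the image of $s_d(\ka)$.
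\end{lem}

\begin{proof}
A lowest nonzero component of $I^k(\la)$ has degree $n\geqslant1$ and is annihilated by $t\g[t]$.
By \eqref{sug}, $n\ka$ is then an eigenvalue of $\Omega$. So $I^k(\la)=0$ for irrational $\ka$, and
\eqref{ker} shows that $s_n(z)$ is invertible over $\CC(z)$.
The two sides of \eqref{low} have the same image under $s_{n-r}(z)$, and
\eqref{rec} follows from \eqref{low} and \eqref{sug}.

Regularity for $n<d$ is clear from \eqref{ker}. Hence the right hand side of \eqref{rec} is
regular at $\ka$ for $n=d$. Since $\Omega$ is diagonalizable, the pole of $w(\vp)$ is at most simple.
We may thus expand
\[
s_d(z)=s+(z-\ka)\,s'+\cdots,\qquad s_d(z)^{-1}=\frac{R}{z-\ka}+R'+\cdots.
\]
Multiplying these series in both orders gives
\[
sR=0,\qquad Rs'+R's=1,\qquad Rs=0,\qquad s'R+sR'=1.
\]
The first two relations show that the image of $R$ is the kernel of $s$.
The last two show that the kernel of $R$ is the image of $s$.
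\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bd} and Corollary~\ref{cor:bd}]
Let ${\rm ev}$ be the representation of $\U(t\g[t])$ on $\CC^N$ in which every $Y[r]$ acts as $Y$.
Let $\Phi_n$ be the matrix whose $(i,j)$ entry is $w(\vp_{ij})$, where
$\vp_{ij}(u)={\rm ev}(u)_{ji}$ for $u\in U_n$. Thus $\Phi_0=\vac\cdot1$. We have
\[
\vp_{ij}\cdot Y[r]=\sum_l(Y,e_{il})\,\vp_{lj}.
\]
The maps ${\rm ev}$ and $s_n(z)$ commute with the action of $\g$. So $\tr\Phi_n$ is $\g$-invariant,
and the entries of the traceless part of $\Phi_n$ lie in the adjoint isotypic component,
on which $\Omega$ acts by $N$. Relation \eqref{rec} becomes
\[
(nz-N)\,\Phi_n+\tr\Phi_n\cdot1=\sum_{r=1}^nE[-r]\,\Phi_{n-r}.
\]
The trace of the left hand side is $nz\tr\Phi_n$, and therefore
\begin{equation}\label{phi}
(nz-N)\,\Phi_n=\Big(1-\frac{\tr}{nz}\Big)\sum_{r=1}^nE[-r]\,\Phi_{n-r}.
\end{equation}
It follows by induction that $(z-N)(2z-N)\cdots(nz-N)\,\Phi_n$ is regular at $z=\ka$.
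Its value $D_n$ at this point satisfies
\begin{equation}\label{dn}
D_n=\sum_{r=1}^n\ \prod_{n-r<l<n}(l\ka-N)\cdot\Theta_nE[-r]\,D_{n-r}.
\end{equation}
We have $l\ka-N=-(q-l)\ka$. Hence, for $n\leqslant q$, \eqref{dn} is the first-column expansion of the
column-determinant of the lower right $n\times n$ block of $B$, applied to $\vac\cdot1$. Consequently
\[
W=D_q=q\prod_{l=1}^{q-1}(l\ka-N)\cdot\Res_{z=\ka}\Phi_q.
\]
By Lemma~\ref{lem:pole}, the entries of $W$ span a $\g$-submodule of the irreducible module $I^k_q$.
It remains to show that $W\ne0$.

Write
\[
f=\det(1-\zeta E)^{1/\ka}=\sum_{n\geqslant0}f_n\zeta^n,\qquad
f\cdot(1-\zeta E)^{-1}=\sum_{n\geqslant0}M_n\zeta^n.
\]
Then $M_n=EM_{n-1}+f_n\cdot1$. Differentiating $f$ gives $\tr(EM_{n-1})=-n\ka f_n$, so that
$M_n=\Theta_n(EM_{n-1})$. By \eqref{dn} the matrices $\si(D_n)$ obey the same recursion
with the same initial value. Hence $\si(W)=M_q$.
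Now specialize $E$ to the permutation matrix $P$ of an $N$-cycle, which is traceless.
Since $\det(1-\zeta P)=1-\zeta^N$ and $P^N=1$, we obtain
\[
M_q=\sum_{j=0}^{l}(-1)^j\binom{q/N}{j}P^q=(-1)^l\binom{q/N-1}{l}P^q,
\qquad l=\lfloor q/N\rfloor.
\]
This is nonzero because $q/N$ is not an integer, and the theorem is proved.
The corollary follows since $I^k=\U(t^{-1}\g[t^{-1}])\,I^k_q$.
\end{proof}

\section{Arbitrary admissible levels}
\label{sec:ad}

From now on $\g$ is any simple Lie algebra. Let $r^\vee$ be its lacing number. Suppose that
$\ka=p/q$ with coprime positive integers $p$ and $q$. Put $\vt=\theta$ if $q$ is prime to $r^\vee$,
and let $\vt$ be the highest short root otherwise. For a dominant integral weight $\la$ set
\begin{equation}\label{md}
m=p-\langle\la+\rho,\vt^\vee\rangle,\qquad d=\frac{(\vt,\vt)}{2}\,mq.
\end{equation}
The level $k$ is {\em admissible} if $m\geqslant1$ for $\la=0$. At such a level we call $\la$
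{\em admissible} if $m\geqslant1$ for this $\la$. We will use three known results about an admissible
level $k$.
\begin{itemize}
\item[(i)] If $\la$ is admissible, then $I^k(\la)$ is generated by one nonzero highest weight
vector of degree $d$ and of weight $\la+m\vt$; see \cite{kw:mi}. Thus
\[
I^k(\la)_d\cong E_{\la+m\vt},\qquad I^k(\la)=\U\big(t^{-1}\g[t^{-1}]\big)\,I^k(\la)_d.
\]
\item[(ii)] The simple ordinary $L_k(\g)$-modules are the $L_k(\la)$ with $\la$ admissible;
see \cite{a:ra}.
\item[(iii)] The variety $\Xc_k$ consists of nilpotent elements; see \cite{a:av}.
\end{itemize}

For $X\in\g$, $e\in E_\la$ and $n\geqslant1$ define a rational function of $z$ with values in
$V(\la)_n$ by
\begin{equation}\label{wn}
w_n(X,e)=\frac{1}{nz-\Omega}\,X[-1]\,\cdots\,\frac{1}{2z-\Omega}\,X[-1]\,
\frac{1}{z-\Omega}\,X[-1]\,e,
\end{equation}
and put
\[
S_n(X,e)=\Res_{z=\ka}w_n(X,e).
\]
For $\la=0$ we take $e=\vac$ and omit it from the notation. These definitions make sense at any level.

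The residue is a finite sum with explicit coefficients. Let $P_c$ be the projector onto the
eigenspace of $\Omega$ with eigenvalue $c$. Then
\begin{equation}\label{sum}
S_n(X,e)=\sum_{c_1,\dots,c_n}\gamma(c_1,\dots,c_n)\,P_{c_n}X[-1]\cdots P_{c_1}X[-1]\,e,
\end{equation}
where $\gamma(c_1,\dots,c_n)$ is the residue of $\prod_i(iz-c_i)^{-1}$ at $\ka$.
Suppose that $c_i=i\ka$ for exactly $l$ indices $i$, and put $\beta_i=(\ka-c_i/i)^{-1}$ for the
others. Expanding the geometric series gives
\begin{equation}\label{gam}
\gamma(c_1,\dots,c_n)=\frac{(-1)^{l-1}}{n!}\,h_{l-1}(\beta)\prod_i\beta_i,
\end{equation}
where $h_{l-1}$ is the complete symmetric polynomial in the $\beta_i$, and $h_{-1}=0$.
Here is our main result.

\begin{thm}\label{thm:main}
Let $k$ and $\la$ be admissible, and let $d$ be given by \eqref{md}. If $e\ne0$ and
$X\notin\Xc_k$, then $S_d(X,e)$ is annihilated by $t\g[t]$ and generates the maximal submodule
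$I^k(\la)$ of $V^k(\la)$. This applies to every non-nilpotent $X\in\g$.

In particular, for $\la=0$ the vector $S_d(X)$ generates the maximal ideal of $V^k(\g)$
if $X\notin\Xc_k$. It is zero if $X\in\Xc_k$.
\end{thm}

Only the modes $X[-1]$ occur in \eqref{wn}, so the formula can be read in other algebras.
Take $\la=0$. Define $\overline S_d(X)\in\Sr(\g)$ and $\widetilde S_d(X)\in\U(\g)$ by replacing
$\vac$ with $1$ and $X[-1]$ with right multiplication by $X$, and letting $\Omega$ act through the
adjoint action.

\begin{cor}\label{cor:zhu}
Let $k$ be admissible. The $C_2$-algebra of $L_k(\g)$ is the quotient of $\Sr(\g)$ by the ideal
generated by the elements $\overline S_d(X)$, $X\in\g$. The Zhu algebra of $L_k(\g)$ is the quotient
of $\U(\g)$ by the two-sided ideal generated by $\widetilde S_d(X)$, for any one non-nilpotent $X$.
\end{cor}

Without the admissibility assumption we have the following.

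\begin{thm}\label{thm:all}
Let $k\ne-h^\vee$ be any level with $I^k\ne0$, and let $d$ now be the least degree with $I^k_d\ne0$.
Then $w_n(X)$ is regular at $z=\ka$ for $n<d$, and the vectors $S_d(X)$, $X\in\g$, span $I^k_d$.

Furthermore, if $X\notin\Xc_k$, then some $w_n(X)$ has a pole at $z=\ka$. For the least such $n$
the pole is simple, and $S_n(X)$ is a nonzero vector annihilated by $t\g[t]$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:all}]
In place of the representation ${\rm ev}$ of Section~\ref{sec:bd} we use the character $\chi_X$
of $\U(t\g[t])$ given by
\[
\chi_X\big(Y[r]\big)=\delta_{r1}\,(X,Y).
\]
It is well defined because all commutators in $t\g[t]$ lie in $t^2\g[t]$.
Let $\vp_n\in\Hom(U_n,E_\la)$ be the map $u\mapsto\chi_X(u)\,e$. Then $w(\vp_0)=e$ and
$\vp_n\cdot Y[r]=\delta_{r1}(X,Y)\,\vp_{n-1}$. So \eqref{rec} reduces to the two-term recursion
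\[
(nz-\Omega)\,w(\vp_n)=X[-1]\,w(\vp_{n-1}).
\]
Together with \eqref{low} this gives
\begin{equation}\label{whit}
w(\vp_n)=w_n(X,e),\qquad Y[r]\,w_n(X,e)=\delta_{r1}\,(X,Y)\,w_{n-1}(X,e)
\end{equation}
for $n,r\geqslant1$, where $w_0(X,e)=e$.

Next we determine when $\vp_n$ belongs to the image of $s_n(\ka)$. Let $\la^*$ be the highest weight
of the dual of $E_\la$, and let $\omega$ be the anti-automorphism of $\U(\widehat\g)$ with
$\omega(Y[r])=-Y[-r]$ and $\omega(K)=K$. The pairing of $E_{\la^*}$ with $E_\la$ extends to the
Shapovalov pairing of $V^k(\la^*)$ with $V^k(\la)$. It satisfies
$\langle\omega(u)\,w',w\rangle=\langle w',uw\rangle$, components of different degrees are orthogonal,
and its left radical is $I^k(\la^*)$.
The map $u\ot e'\mapsto\omega(u)\,e'$ is an isomorphism from $U_n\ot E_{\la^*}$ onto $V(\la^*)_n$.
It identifies $\Hom(U_n,E_\la)$ with the dual space of $V(\la^*)_n$, and it turns $s_n(\ka)$ into
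the map $w\mapsto\langle\,\cdot\,,w\rangle$. The image of $s_n(\ka)$ is therefore the annihilator of
$I^k(\la^*)_n$. Under the same identification $\vp_n$ becomes the functional
\[
w'\mapsto(-1)^n\big\langle\si(w')(X),e\big\rangle,
\]
where $\si(w')$ is regarded as a polynomial function on $\g$ with values in $E_{\la^*}$. Hence
\begin{equation}\label{crit}
\vp_n\in\operatorname{im}s_n(\ka)\quad\Longleftrightarrow\quad
\big\langle\si(w')(X),e\big\rangle=0\quad\text{for all}\quad w'\in I^k(\la^*)_n.
\end{equation}

Suppose that $k$ and $\la$ are admissible. Then so is $\la^*$, with the same $m$ and $d$.
By (i), Lemma~\ref{lem:pole} applies in degree $d$. It shows that $S_d(X,e)$ lies in
$I^k(\la)_d$, and that it is zero exactly when the conditions \eqref{crit} hold for $n=d$.
If $\la=0$ and $X\in\Xc_k$, they hold by the definition of $\Xc_k$.

Now let $X\notin\Xc_k$ and $e\ne0$. Choose a homogeneous $v\in I^k$ with $\si(v)(X)\ne0$
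and a vector $e'\in E_{\la^*}$ with $\langle e',e\rangle\ne0$. By (ii), the field of $v$ acts
by zero on $L_k(\la^*)$, so its mode $v_{(-1)}$ takes $e'$ into $I^k(\la^*)$. We claim that
\begin{equation}\label{symb}
\si\big(v_{(-1)}e'\big)=\si(v)\ot e'.
\end{equation}
By linearity it is enough to check this for a monomial
$v=Y_1[-r_1]\cdots Y_l[-r_l]\vac$ of degree $n$. Its field is a normally ordered product of derivatives of
$l$ currents. So $v_{(-1)}e'$ is a combination of products of at most $l$ negative modes, of total
degree $n$, applied to vectors of $E_{\la^*}$. Such a term has zero symbol unless it
contains $n$ negative modes. This forces $l=n$, and then the only such term is
$Y_1[-1]\cdots Y_n[-1]\,e'$. This proves \eqref{symb}.

By (i), $\si(I^k(\la^*))$ is generated over $\Sr(\g)$ by $\si(I^k(\la^*)_d)$. We can thus write
\[
\si(v)\ot e'=\sum_ig_i\,\si(w'_i),\qquad g_i\in\Sr(\g),\quad w'_i\in I^k(\la^*)_d.
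\]
Evaluate at $X$ and pair with $e$. The left hand side gives a nonzero number, so
$\langle\si(w'_i)(X),e\rangle\ne0$ for some $i$. Therefore $S_d(X,e)$ is a nonzero vector of the
irreducible $\g$-module $I^k(\la)_d$. This module is annihilated by $t\g[t]$ and generates $I^k(\la)$.
Non-nilpotent elements lie outside $\Xc_k$ by (iii), and Theorem~\ref{thm:main} is proved.

We turn to Theorem~\ref{thm:all}, where $\la=0$. Regularity for $n<d$ is part of
Lemma~\ref{lem:pole}. By the same lemma, the residue induces an isomorphism from the cokernel of
$s_d(\ka)$ onto $I^k_d$. We have identified this cokernel with the dual space of $I^k_d$, and
the class of $\vp_d$ with the functional $w'\mapsto(-1)^d\si(w')(X)$. As $X$ runs over $\g$, these
functionals span the dual space if and only if $\si$ is injective on $I^k_d$.
The kernel of $\si$ on $I^k_d$ is a $\g$-submodule annihilated by $t\g[t]$. If it were nonzero,
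it would contain a highest weight vector for $\widehat\g$. But at a noncritical level
every nonzero such vector in $V^k(\g)$ has nonzero symbol, by a theorem of Arakawa, Jiang and Moreau
\cite[Theorem~1.2]{ajm:sv}. So the vectors $S_d(X)$ span $I^k_d$.

Finally, suppose that all $w_n(X)$ are regular at $\ka$. Then every $\vp_n$ lies in the image of
$s_n(\ka)$, and \eqref{crit} gives $X\in\Xc_k$. For $X\notin\Xc_k$ there is hence a least $n$ for which
$w_n(X)$ has a pole at $\ka$. The pole is simple, since $w_{n-1}(X)$ is regular and $\Omega$ is
diagonalizable. Multiplying the second relation in \eqref{whit} by $z-\ka$ and setting $z=\ka$, we get
$Y[r]\,S_n(X)=0$ for all $r\geqslant1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zhu}]
The vectors $S_d(X)$ span $I^k_d$ and have the symbols $\overline S_d(X)$, so the first statement
follows from (i). By \cite{fz:vo}, the Zhu algebra of $V^k(\g)$ is $\U(\g)$, and the projection onto it
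commutes with $\g$ and takes $Y_1[-1]\cdots Y_n[-1]\vac$ to $Y_n\cdots Y_1$. It maps the ideal generated by
$I^k_d$ onto the two-sided ideal generated by the image of $I^k_d$, and the quotient by the latter
is the Zhu algebra of $L_k(\g)$. The image of $S_d(X)$ is $\widetilde S_d(X)$.
Two-sided ideals are stable under the adjoint action and $I^k_d$ is irreducible,
so the image of one nonzero vector suffices.
\end{proof}

\begin{remark}\label{rem:paths}
For $\g=\sll_N$ and $\la=0$ the projectors in \eqref{sum} can be replaced by differential operators.
Here $m=p-N+1$ and $d=mq$. Take
$X=\sum_{i,j}x_iy_j\,e_{ij}$ with commuting variables $x_i$ and $y_j$, and set
\[
\eta=\sum_ix_iy_i,\qquad\Delta=\sum_i\partial_{x_i}\partial_{y_i}.
\]
The element $X$ is not nilpotent when $\eta\ne0$.
Let $\Hc_l$ be the space of polynomials of bidegree $(l,l)$ annihilated by $\Delta$. It is isomorphic to
$E_{l\theta}$, and the polynomials of bidegree $(n,n)$ form the direct sum of the spaces
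$\eta^{n-l}\Hc_l$. Since $w_n(X)$ depends equivariantly on $X$, the operator $\Omega$ acts by
$c(l)=l(l+N-1)$ on its component in $\eta^{n-l}\Hc_l\ot V^k(\g)$.

For $H\in\Hc_l\ot V^k(\g)$ write
\[
X[-1]\,H=A_{l+1,l}H+\eta\,A_{l,l}H+\eta^2A_{l-1,l}H,\qquad A_{l',l}H\in\Hc_{l'}\ot V^k(\g).
\]
We have $\Delta(X[-1]H)=FH$ and $\Delta(FH)=2\,GH$, where
\[
F=\sum_{i,j}e_{ij}[-1]\big(x_i\partial_{x_j}+y_j\partial_{y_i}\big),\qquad
G=\sum_{i,j}e_{ij}[-1]\,\partial_{x_j}\partial_{y_i}.
\]
Using $\Delta(\eta^aH)=a(a+2l+N-1)\,\eta^{a-1}H$, we find for $l\geqslant1$ that
\[
A_{l-1,l}=\frac{G}{(2l+N-1)(2l+N-2)},\qquad
A_{l,l}=\frac{1}{2l+N}\Big(F-\frac{2\,\eta\,G}{2l+N-2}\Big).
\]
Both operators are zero for $l=0$, and $A_{l+1,l}=X[-1]-\eta A_{l,l}-\eta^2A_{l-1,l}$.
Since $I^k_d\cong E_{m\theta}$, only the terms of \eqref{sum} with $c_d=c(m)$ contribute.
Thus $I^k$ is generated by the coefficients of the polynomial
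\begin{equation}\label{paths}
\sum\gamma\big(c(l_1),\dots,c(l_d)\big)\,A_{l_d,l_{d-1}}\cdots A_{l_1,l_0}\vac.
\end{equation}
The sum is over all sequences of nonnegative integers with $l_0=0$, $l_d=m$ and
$|l_i-l_{i-1}|\leqslant1$, and the coefficients $\gamma$ are given by \eqref{gam}.
\qed
\end{remark}

\begin{example}\label{ex:sl2}
Let $\g=\sll_2$ and $k=-1/2$, so that $\ka=3/2$, $m=2$ and $d=4$. This level is not a boundary one.
The spaces $\Hc_l$ consist of harmonic polynomials in three variables, and so $A_{l,l}=0$.
Three sequences $(l_1,\dots,l_4)$ contribute to \eqref{paths}, namely
\[
(1,0,1,2),\qquad(1,2,1,2),\qquad(1,2,3,2),
\]
and their coefficients are in the ratio $3:-3:1$. Abbreviate $e_{12}[-1]$ to $e$ and $J_a[-1]$ to $J$,
with summation over $a$ understood for each pair of letters $J$. Up to a common factor, the highest
weight components of the three terms are obtained by applying to $\vac$ the elements
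\begin{gather*}
\frac13\,eeJJ,\qquad\frac15\Big(eJeJ+eJJe-\frac23\,eeJJ\Big),\\
\frac17\Big(JeeJ+JeJe+JJee-\frac25\,\big(eeJJ+eJeJ+eJJe\big)\Big).
\end{gather*}
Hence the maximal ideal of $V^{-1/2}(\sll_2)$ is generated by
\[
\Big(47\,eeJJ-23\,\big(eJeJ+eJJe\big)+5\,\big(JeeJ+JeJe+JJee\big)\Big)\vac.
\]
The image of this vector in $\U(\sll_2)$ is $2\,e_{12}^2\,(16\,C+3)$, where $C=\frac12\sum_aJ_a^2$.
It annihilates the irreducible module with highest weight $\mu\in\CC$ exactly for
$\mu=0,1,-1/2,-3/2$, in agreement with the classification in \cite{am:vo}.
\end{example}

\end{document}
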